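# Exact Kolmogorov and Saffman Spectra without Vortices in Binary Bose-Einstein Condensates Driven by a Pair of Laguerre-Gaussian Pulses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a box-trapped binary condensate, one species of which is struck by two oppositely wound Laguerre-Gaussian pulses, have shown $k^{-5/3}$ and $k^{-4}$ ranges in the incompressible kinetic energy spectrum. Here both laws are proved for the coupled Gross-Pitaevskii equations, together with their amplitudes. A short pulse of large area $\kappa$ and charge $l\ge2$ focuses the illuminated species at $2l$ points. As the foci form, its incompressible spectrum follows $k^{-5/3}$ throughout $1\ll k\ll\kappa^{3/4}$, with an explicit constant and a controlled error. For any charge and any pulse, a vortex-free species has a $k^{-4}$ tail whose amplitude is the wall integral of the pressure times the squared slip velocity. Shortly before focusing, both laws hold in one state, the first over any prescribed number of decades, although no vortex has formed. The Kolmogorov range obtained here is transient.

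## I. Introduction

Far-detuned light acts on cold atoms as a potential shaped like its intensity. Two Laguerre-Gaussian (LG) beams of charges $\pm l$ interfere to form $2l$ bright petals, which can drive a Bose-Einstein condensate far from equilibrium. Ghosh Dastidar, Das, Mukherjee and Majumder [1] simulated this process for a binary condensate in a square box, with only species A coupled to the light. The incompressible kinetic energy spectrum of that species fitted the Kolmogorov law $k^{-5/3}$ over one decade and the Saffman law $k^{-4}$ over half a decade. Neither law was clear in species B. The fits were interpreted as evidence of quantum turbulence.

The spectrum in question belongs to the density-weighted velocity [2]. Its best understood feature is the $k^{-3}$ tail of a vortex core [3,4]. A $k^{-5/3}$ range appears in many simulations, and it follows analytically for suitably prescribed vortex clusters [4]. The $k^{-4}$ law has been reported from numerical fits [5,6]. A recent review [7] stresses that power laws alone do not establish a cascade. I know of no published derivation of either law, with its amplitude, from the dynamics of an optically driven condensate.

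The present approach rests on the old idea that singularities generate spectra. Saffman obtained $k^{-4}$ from vorticity jumps [8]; see also [9]. A breaking one-dimensional wave gives $k^{-8/3}$ [10], and the breaking of vortex lines has been linked to Kolmogorov scaling in three dimensions [11]. Hard walls give $k^{-4}$ tails in momentum distributions [12]. Imprinted phases produce caustics in condensates [13,14], and the geometry of a newborn caustic is known from Zel'dovich's pancake theory [15]. The new observation is that in two dimensions a newborn caustic which moves along its own length has an incompressible spectrum with exponent exactly $-5/3$. LG pulses create such caustics.

This leads to three results.

1. For every $l\ge2$, a short strong pulse produces a Kolmogorov range of unbounded width, with an explicit constant (Theorem 1). In that range the compressible energy and the energy of species B are negligible.
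2. For every $l\ge1$, the Saffman law holds exactly in each vortex-free species, with an amplitude fixed by the flow along the walls (Theorem 2).
3. Both laws occur together in a solution that has never contained a vortex (Theorem 3).

The equations are those of Ref. [1], but the Kolmogorov range is obtained with much shorter pulses. The late-time state simulated there is not treated.

Section II gives the model and the observables. Section III describes how the light focuses the atoms, and Sec. IV compares the true flow with the flow along rays. The spectra are derived in Sec. V, and Sec. VI concludes. Appendix A locates the foci, Appendix B treats the initial state and regularity, and Appendix C excludes vortices.

## II. Setup

### A. Equations of motion

Set $\hbar=m_A=1$ and measure lengths in units of the beam waist divided by $\sqrt2$. In the box $Q=(-L/2,L/2)^2$, with $\Psi_p=0$ on the walls and $p=A,B$,

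$$i\partial_t\Psi_p=\Big[-\frac{\nabla^2}{2m_p}+\sum_{p'}\mathcal G_{pp'}|\Psi_{p'}|^2-\delta_{pA}\mathcal V(t)f\Big]\Psi_p ,\tag{1}$$

$$f=r^{2l}e^{-r^2}\cos^2 l\phi,\qquad \mathcal V(t)=\frac{\kappa}{\sqrt\pi\,T}\,e^{-(t-\tau)^2/T^2}.\tag{2}$$

The couplings are fixed, symmetric, repulsive and miscible: $\mathcal G_{pp}>0$ and $0\le\mathcal G_{AB}<\sqrt{\mathcal G_{AA}\mathcal G_{BB}}$. The solution exists for all times, and its odd periodic extension lies in the Sobolev space $H^4$ (Appendix B).

### B. Initial state and pulse parameters

Fix bulk densities $\bar n_p>0$ and chemical potentials $\mu_p=\sum_{p'}\mathcal G_{pp'}\bar n_{p'}$. At $t=0$ the mixture is in a positive stationary state $(\Phi_A,\Phi_B)$ with these chemical potentials, for instance the ground state. The box is larger than a fixed multiple of the healing lengths. Appendix B shows that every derivative of $\Phi_p$ is bounded uniformly in $L$, and that

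$$\Phi_p\ge c\beta,\qquad \beta=\min(1,L/2-|x|)\,\min(1,L/2-|y|).\tag{3}$$

Positive constants $c,C,\kappa_0,\theta_0,K_0$ depend only on $l$, $m_B$, the couplings and the bulk densities, unless stated otherwise.

The *strong-pulse regime* is defined by $l\ge2$ and

$$\kappa\ge\kappa_0,\qquad \kappa^{-1}\le\theta:=\kappa T\le\theta_0,\qquad 1\le\kappa\tau\le2,\qquad \log\kappa\le L\le\kappa^{1/4},\tag{4}$$

with $\kappa_0$ large and $\theta_0$ small. Thus the pulse lasts a small fraction of the focusing time, and the light barely reaches the walls.

### C. Observables

The density-weighted velocity is

$$\mathbf w_p=\sqrt{n_p}\,\mathbf u_p=\operatorname{Im}(\Psi_p^*\nabla\Psi_p)/|\Psi_p|,\tag{5}$$

set to zero outside $Q$ and wherever $\Psi_p=0$. Let $\hat{\mathbf w}^{\rm ic}_p$ and $\hat{\mathbf w}^{\rm c}_p$ be the parts of its unitary Fourier transform perpendicular and parallel to $\mathbf k$. The spectra and their tails are

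$$E_p^{\rm ic[c]}(k)=\frac k2\int_0^{2\pi}|\hat{\mathbf w}_p^{\rm ic[c]}|^2d\phi_k,\qquad \mathcal E_p^{\rm ic[c]}(K)=\int_K^\infty E_p^{\rm ic[c]}(k)\,dk .\tag{6}$$

Power laws are stated for the tails. They then hold for the energy in every band whose endpoints have a fixed ratio.

A species is *vortex-free* if $|\Psi_p|/\beta$ is bounded away from zero in $Q$. The symbol $\|\cdot\|$ denotes the $L^2$ norm.

## III. Characteristics of the light-matter interaction

### A. Focusing by an instantaneous pulse

Put $\epsilon=1/\kappa$ and $s=\kappa(t-\tau)$. An instantaneous pulse sends the atom at $\mathbf q$ along the ray $\mathbf q+s\nabla f(\mathbf q)$. Rays first cross where the Hessian of $f$ has its most negative eigenvalue. Define

$$\delta_*=\tfrac12\big(l^2-\sqrt{l^4-4l^2+4l}\,\big),\quad z_*=l-\delta_*,\quad P_*=2l^2-2\delta_*,\quad \Lambda=P_*z_*^{l-1}e^{-z_*}.\tag{7}$$

**Lemma 1.** For $l\ge2$, the smallest Hessian eigenvalue of $f$ has minimum $-\Lambda$. It is attained only at the $2l$ points $r^2=z_*$, $\phi=j\pi/l$. There it is simple, and its eigenvector is azimuthal.

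The proof is in Appendix A. It also gives, at the point on the positive $x$ axis, the four positive numbers

$$\begin{aligned}u_*&=f_x=2\delta_*z_*^{l-1/2}e^{-z_*},&\eta&=1+\frac{f_{xx}}\Lambda=\frac{2l(l-2)+4\delta_*^2}{P_*},\\ \gamma&=\frac{f_{xxyy}}{2\Lambda}=\frac{2[(1-\delta_*)^2+l-1]}{z_*},\qquad&\alpha&=\frac{f_{yyyy}}{2\Lambda}=\frac{2}{P_*}\Big[\frac{l(l-1)(2l^2-4l+3)}{z_*}+6l(l-1)+3z_*\Big].\end{aligned}\tag{8}$$

The atoms are therefore squeezed azimuthally while they move radially with speed $u_*\neq0$.

### B. Focusing by a pulse of finite duration

Assume (4). Let $\varphi(s)=\epsilon^2\mathcal V=e^{-s^2/\theta^2}/(\sqrt\pi\theta)$ and $s_0=-\kappa\tau$. Let $f_L$ be $f$ times a smooth radial cutoff, equal to $1$ for $r\le L/2-2$ and $0$ for $r\ge L/2-1$. Each derivative of $f-f_L$ is $O(e^{-cL^2})$, which is smaller than any power of $\epsilon$. The rays solve

$$\partial_s^2\mathbf X_s=\varphi(s)\nabla f_L(\mathbf X_s),\qquad \mathbf X_{s_0}(\mathbf q)=\mathbf q,\quad \partial_s\mathbf X_{s}|_{s_0}=0 .$$

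Write $J=\det\nabla_{\mathbf q}\mathbf X_s$. For a displacement $\boldsymbol\xi=(b,a)$, in radial and azimuthal components, define

$$\mathbf Y(\boldsymbol\xi)=\big(\eta b,\ \tfrac13\alpha a^3+\gamma ab^2\big),\qquad J_0=\det\nabla\mathbf Y=\eta(\alpha a^2+\gamma b^2).$$

**Lemma 2.** There are a time $s_*$, points $\mathbf q_1,\dots,\mathbf q_{2l}$ on the lines $\phi=j\pi/l$, and numbers $u_*,\eta,\alpha,\gamma$ with the following properties. They differ by $O(\theta)$ from $1/\Lambda$, the points of Lemma 1, and the values (8). Put $\sigma=s_*-s$ and $d(\mathbf q)=\min(1,\min_j|\mathbf q-\mathbf q_j|)$. For $s_0\le s<s_*$, the map $\mathbf X_s$ is a diffeomorphism of the plane, and

$$c(\sigma+d^2)\le J\le C(\sigma+d^2),\qquad|\nabla_{\mathbf q}J|\le C(\sigma+d).\tag{9}$$

For $\mathbf q=\mathbf q_j+\boldsymbol\xi$, with $\xi=|\boldsymbol\xi|$ and $\sigma$ small,

$$\begin{gathered}\mathbf X_s(\mathbf q)-\mathbf X_s(\mathbf q_j)=\mathbf Y(\boldsymbol\xi)+\big(O(\xi^2+\sigma\xi),\,O(\xi^4+\sigma\xi)\big),\\ J=J_0+O(\xi^3+\sigma),\qquad\partial_s\mathbf X_s=u_*\mathbf e_r+O(\xi+\sigma).\end{gathered}\tag{10}$$

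*Proof.* We have $\mathbf X_s-\mathbf q=\int_{s_0}^s(s-s')\varphi(s')\nabla f_L(\mathbf X_{s'})\,ds'$ and $\int|s|\varphi\,ds=O(\theta)$. Hence $\mathbf X_s=\mathbf q+\max(s,0)\nabla f_L+O(\theta)$ on bounded time intervals. For $s\ge1/(2\Lambda)$, likewise $\partial_s\mathbf X_s=\nabla f_L+O(\theta)$. By Gronwall's inequality the same holds for each $\mathbf q$ derivative.

For the instantaneous pulse, Lemma 1 shows that $J>0$ up to $s=1/\Lambda$, except at the $2l$ foci at that time. At a focus, $\partial_sJ=-\eta\Lambda<0$, and Taylor expansion gives $J=J_0+O(\xi^3)$, a nondegenerate minimum in $\mathbf q$.

For small $\theta$, the implicit function theorem therefore gives a unique nearby minimum of $J$, whose value decreases through zero at a time $s_*$. By uniqueness the minimum lies on the mirror line of $f_L$, and by symmetry all foci are equivalent. This proves (9). The map $\mathbf X_s$ is a local diffeomorphism equal to the identity for $r\ge L/2-1$, so it is a global one.

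The radial component of $\mathbf X_{s_*}$ is even in $a$, and the azimuthal component is odd. The conditions $J=0$ and $\partial_bJ=0$ remove the terms $a$ and $ab$ from the latter. The remaining Taylor coefficients define $\eta,\alpha,\gamma$ and give (10). ∎

From now on, $u_*,\eta,\alpha,\gamma$ denote the values in Lemma 2.

## IV. Kinetic energy contributions

Define a velocity and an amplitude by

$$\mathbf U(\mathbf X_s(\mathbf q))=\partial_s\mathbf X_s(\mathbf q),\qquad\mathcal A(\mathbf X_s(\mathbf q))=\Phi_A(\mathbf q)J^{-1/2}.$$

By the method of characteristics, $\mathbf U=\nabla S$ and

$$\partial_sS+\tfrac12|\nabla S|^2=\varphi f_L,\qquad\partial_s\mathcal A+\mathbf U\cdot\nabla\mathcal A+\tfrac12\mathcal A\,\nabla\cdot\mathbf U=0 .\tag{11}$$

Near the walls, $S=0$ and $\mathcal A=\Phi_A$. The amplitude diverges at the foci as $s\to s_*$, but the following estimate is uniform.

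**Proposition 3.** In the regime (4), for all $s_0\le s<s_*$,

$$\|\epsilon\mathbf w_A-\mathcal A\mathbf U\|+\|\epsilon\mathbf w_B\|\le C\epsilon^{1/4}.\tag{12}$$

The proof combines the WKB method [16] with a modulated-energy argument of the kind used in [17].

*Proof. Step 1: an approximate solution.* Fix a smooth function $0\le\chi\le1$, equal to $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For small $\rho$, let $\mathcal A_\rho$ be $\mathcal A$ multiplied by $1-\sum_j\chi(|\mathbf q-\mathbf q_j|/\rho)$. It solves the same transport equation and vanishes where $d<\rho$.

The Eulerian gradient is $J^{-1}$ times a smooth bounded matrix applied to $\nabla_{\mathbf q}$. By (9), each $\mathbf q$ derivative of a power of $J$ costs at most a factor $C/d$. The area element is $J\,d\mathbf q$. Therefore

$$|\nabla^\nu\mathcal A_\rho|\le C_\nu J^{-1/2}(Jd)^{-\nu},\qquad|\mathbf U|+J|\nabla\mathbf U|\le C,\qquad\|\mathcal A-\mathcal A_\rho\|\le C\rho .\tag{13}$$

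Put $\lambda=\epsilon^{1/4}$, so that $L\le1/\lambda$. Write Eq. (1) as

$$i\partial_s\Psi=(\mathcal L-\mathcal W)\Psi+\epsilon\mathcal N,$$

where $\mathcal L=-\epsilon\nabla^2/2m_p$, $\mathcal W=\delta_{pA}\epsilon^{-1}\varphi f$ and $\mathcal N_p=\sum_{p'}\mathcal G_{pp'}|\Psi_{p'}|^2\Psi_p$. Take $Z=(\mathcal A_\lambda e^{iS/\epsilon},\Phi_B)$. By (11), the residual $R=i\partial_sZ-(\mathcal L-\mathcal W)Z$ has components

$$R_A=\Big[\frac\epsilon2\nabla^2\mathcal A_\lambda+\frac\varphi\epsilon(f-f_L)\mathcal A_\lambda\Big]e^{iS/\epsilon},\qquad R_B=\frac\epsilon{2m_B}\nabla^2\Phi_B .$$

Both $Z$ and $R$ vanish on the walls. From (13),

$$\|\nabla^2\mathcal A_\lambda\|^2\le C\int_{Q\cap\{d\ge\lambda\}}(Jd)^{-4}d\mathbf q\le C\big[\lambda^{-2}(\sigma+\lambda^2)^{-4}+L^2\big].$$

Applying $\epsilon\nabla$ costs only a bounded factor, since $\epsilon/(Jd)\le C\lambda$ on $d\ge\lambda$. Hence

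$$\int_{s_0}^{s_*}\big(\|R\|+\|\epsilon\nabla R\|\big)ds\le C(\epsilon\lambda^{-3}+\epsilon L)\le C\lambda .\tag{14}$$

Let $\Theta=(\sigma+\lambda^2)^{-1/2}$, and note that $\int\Theta\,ds\le C$. The same bounds give

$$|Z|+|\epsilon^2\nabla^2Z|\le C\Theta,\qquad\int|Z|^3\le CL^2,\qquad\big\||Z|^3\big\|\le CL\Theta .\tag{15}$$

*Step 2: stability.* Put $\zeta=\Psi-Z$ and

$$\mathcal H=\sum_p\frac{\|\epsilon\nabla\zeta_p\|^2}{2m_p}+\frac{\epsilon^2}2\sum_{p,p'}\mathcal G_{pp'}\int|\Psi_p|^2|\Psi_{p'}|^2,\qquad\mathcal X^2=\|\zeta\|^2+\mathcal H+\lambda^2 .$$

Initially $\mathcal X\le C\lambda$. With $\langle u,v\rangle=\sum_p\int u_p^*v_p$, differentiation gives

$$\frac{d\|\zeta\|^2}{ds}=2\operatorname{Im}\langle\zeta,\epsilon\mathcal N-R\rangle,\qquad\frac{d\mathcal H}{ds}=-2\epsilon\operatorname{Im}\langle\mathcal L\zeta,\mathcal W\zeta+R\rangle+2\epsilon^2\operatorname{Im}\langle\mathcal N,\mathcal LZ\rangle .$$

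The two-dimensional Gagliardo-Nirenberg inequality gives $\epsilon\int|\zeta|^3\le C\|\zeta\|^2\|\epsilon\nabla\zeta\|\le C\mathcal X^3$. The mean-field potential is real, so

$$\epsilon|\operatorname{Im}\langle\zeta,\mathcal N\rangle|\le C\epsilon\int(|Z|^2+|\zeta|^2)|Z||\zeta|\le C\Theta(\epsilon L\mathcal X+\mathcal X^3).$$

Integration by parts bounds the first term of $d\mathcal H/ds$ by $C\varphi\mathcal X^2+C\|\epsilon\nabla R\|\mathcal X$. By (15), the second is at most $C\epsilon\Theta\int|\Psi|^3\le C\Theta(\lambda^2+\mathcal X^3)$. As long as $\mathcal X\le1$, it follows that

$$\frac{d\mathcal X}{ds}\le C(\varphi+\Theta)\mathcal X+C\big(\|R\|+\|\epsilon\nabla R\|\big).$$

Gronwall's inequality and (14) give $\mathcal X\le C\lambda$. For large $\kappa_0$ this is below $1$, so the bound holds for all $s<s_*$.

*Step 3: the weighted velocity.* From (5), pointwise,

$$|\epsilon\mathbf w_A-\mathcal A\mathbf U|\le|(\epsilon\nabla-i\mathbf U)\Psi_A|+|\mathbf U|\,\big||\Psi_A|-\mathcal A\big| .$$

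The norm of the right side is at most $\|\epsilon\nabla\mathcal A_\lambda\|+C\mathcal X+C\|\mathcal A-\mathcal A_\lambda\|$. By (13), $\|\epsilon\nabla\mathcal A_\lambda\|\le C\epsilon(\lambda^{-2}+L)$, so the total is at most $C\lambda$. Finally, $\|\epsilon\mathbf w_B\|\le\|\epsilon\nabla\Psi_B\|\le C(\mathcal X+\epsilon L)\le C\lambda$. ∎

## V. Incompressible and compressible kinetic energy spectra

### A. The Kolmogorov range

The exponent has a simple origin. The atoms that start within a distance $\xi$ of a focusing point number about $\xi^2$, and they are squeezed into a layer of thickness $\xi^3$. They all move along this layer with speed close to $u_*$. The energy at $k>K\sim\xi^{-3}$ should thus be transverse and proportional to $K^{-2/3}$.

To state the precise result, let $\mathcal M(z)=\frac1{2\pi}\int_0^{2\pi}|1-ze^{i\vartheta}|\,d\vartheta$ and

$$c_0=\frac{2^{1/3}\pi}{9\,\Gamma(1/3)}\int_0^\infty\frac{1+z-\mathcal M(z)}{(z+1/3)^{5/3}}\,dz,\qquad\mathcal C=\frac{c_0u_*^2}{\alpha^{1/6}\gamma^{1/2}}\sum_{j=1}^{2l}\Phi_A(\mathbf q_j)^2 .\tag{16}$$

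For $z>0$ the numerator of the integrand is positive and at most $\min(1,z)$. Together with (3), this gives $c\le\mathcal C\le C$.

**Theorem 1.** Assume (4). At the time $t=\tau+(s_*-\sigma)/\kappa$ with $\sigma>0$, and for $K_0\le K\le\sigma^{-3/2}$,

$$\Big|\sqrt{\mathcal E_A^{\rm ic}(K)}-\kappa\sqrt{\tfrac32\mathcal C}\,K^{-1/3}\Big|+\sqrt{\mathcal E_A^{\rm c}(K)}+\|\mathbf w_B\|\le C\kappa\big(K^{-1/2}+\sigma^{1/2}+\kappa^{-1/4}\big).\tag{17}$$

Consequently, band by band,

$$E_A^{\rm ic}(k)\simeq\mathcal C\kappa^2k^{-5/3},\qquad1\ll k\ll\min(\kappa^{3/4},\sigma^{-3/2}),\tag{18}$$

with relative error $O\big(k^{-1/6}+k^{1/3}\sigma^{1/2}+k^{1/3}\kappa^{-1/4}\big)$.

*Proof.* By Proposition 3 it suffices to find the Fourier tail of $\mathcal A\mathbf U$.

*Step 1: one model focus.* Let $x$ and $y$ now denote the radial and azimuthal coordinates at a focus. The map $\mathbf Y$ is a homeomorphism of the plane. Define $F(\mathbf Y(\boldsymbol\xi))=J_0^{-1/2}$, and let $F_\rho$ be $F$ multiplied by $\chi(\xi/\rho)$.

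We have $\partial_y=\eta J_0^{-1}\partial_a$, while $\partial_x$ is a combination of $\partial_a$ and $\partial_b$ with bounded coefficients. Hence, for $\rho'<\rho$,

$$\|F_\rho\|\le C\rho,\qquad\|\partial_y(F-F_\rho)\|\le C\rho^{-2},\qquad\|\partial_x(F_\rho-F_{\rho'})\|^2\le C\log(2\rho/\rho').\tag{19}$$

Let $\Pi_K$ be the Fourier projection onto $|k_y|>K$. By (19), $\Pi_KF$ is square integrable. The homogeneity $F(\varsigma x,\varsigma^3y)=F(x,y)/\varsigma$ then forces

$$\|\Pi_KF\|^2=3c_1K^{-2/3}\tag{20}$$

for some $c_1$. By Plancherel's theorem,

$$D(h):=\|F(x,y+h)-F(x,y)\|^2=4c_1\int_0^\infty\frac{1-\cos kh}{k^{5/3}}\,dk=3\Gamma(1/3)\,c_1|h|^{2/3}.$$

To compute $D$ directly, first take $\eta=\alpha=\gamma=1$. For a test function $\psi$,

$$\int D\psi\,dh=\int\Big(\sqrt{a^2+b^2}-\sqrt{a'^2+b^2}\Big)^2\psi(y-y')\,da\,da'\,db .$$

Substitute $v=(a-a')/2$ and $(a+a')/2+ib=|v|\sqrt z\,e^{i\vartheta}$. Then $y-y'=2v^3(z+1/3)$, and the squared bracket equals $2v^2(1+z-|1-ze^{2i\vartheta}|)$. The integral becomes

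$$4\pi\int_0^\infty dz\int_{\mathbb R}dv\;v^4\,[1+z-\mathcal M(z)]\,\psi\big(2v^3(z+\tfrac13)\big).$$

Changing from $v$ to $h=2v^3(z+1/3)$ gives $D(h)=3\Gamma(1/3)c_0|h|^{2/3}$. In the general case $\eta$ cancels, and rescaling $a$ and $b$ gives $c_1=c_0\alpha^{-1/6}\gamma^{-1/2}$.

*Step 2: reduction to the model.* Take $\rho=K^{-1/4}$. The ray velocity and its $\mathbf q$ gradient are $O(e^{-|\mathbf q|})$ and vanish near the walls. Thus (13) gives $\|\nabla(\mathcal A_\rho\mathbf U)\|\le C\rho^{-2}$. The part of $\mathcal A_\rho\mathbf U$ at $k>K$ therefore has norm at most $C\rho^{-2}/K=CK^{-1/2}$.

The remainder $(\mathcal A-\mathcal A_\rho)\mathbf U$ consists of one piece at each focus. Compare the $j$th piece with $\mathbf H_j=\Phi_A(\mathbf q_j)u_*F_\rho\,\mathbf e_r$, centered at $\mathbf X_s(\mathbf q_j)$. Define $\boldsymbol\xi'=(b',a')$ by $\mathbf Y(\boldsymbol\xi')=\mathbf X_s(\mathbf q_j+\boldsymbol\xi)-\mathbf X_s(\mathbf q_j)$.

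Consider $C_1\sigma^{1/2}\le\xi\le4\rho$, with $C_1$ a large constant. For large $K_0$ this range is nonempty, because $\sigma^{1/2}\le K^{-1/3}$. Equation (10) gives $b'-b=O(\xi^2)$, and then

$$(a'-a)\big[\tfrac13\alpha(a^2+aa'+a'^2)+\gamma b'^2\big]=O(\xi^4+\sigma\xi).$$

The bracket is at least $c\xi^2$. Hence $|\boldsymbol\xi'-\boldsymbol\xi|\le C\xi(\xi+\sigma/\xi^2)\le\xi/4$. Using (10) again, the two fields differ at the same spatial point by at most $C(1+\sigma/\xi^3)$. Since $J\le C\xi^2$ here, the squared norm of the difference over this region is at most $C(\rho^4+\sigma)$.

The map $\boldsymbol\xi\mapsto\boldsymbol\xi'$ is a homeomorphism fixing the origin, so the estimate on the two boundary circles also controls their interiors and exteriors. Both fields vanish for $\xi>4\rho$. Each has norm $O(\sigma^{1/2})$ on $\xi<C_1\sigma^{1/2}$. Thus

$$\Big\|(\mathcal A-\mathcal A_\rho)\mathbf U-\sum_j\mathbf H_j\Big\|\le C(K^{-1/2}+\sigma^{1/2}).$$

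*Step 3: summing the foci.* By (19), $\|\Pi_{K/2}(F-F_\rho)\|\le CK^{-1/2}$. Taking $\rho'=K^{-1/2}$ in (19) shows that the part of $F_\rho$ at $|k_x|>K^{2/3}$ has norm at most

$$C\big(K^{-1/2}+K^{-2/3}\sqrt{\log K}\big)\le CK^{-1/2}.$$

By (20), the part at $K-K^{1/3}\le|k_y|\le K$ is also $O(K^{-1/2})$. Up to errors of this size, the restrictions of $\hat{\mathbf H}_j$ to the following three sets therefore coincide:

$$\{k>K\},\qquad\{|k_y|>K\},\qquad\Sigma_j=\{|k_y|>K,\ |k_x|\le K^{2/3}\}.$$

On $\Sigma_j$ the component of $\mathbf e_r$ along $\mathbf k$ is at most $K^{-1/3}$. So the compressible part of the tail is $O(K^{-1/2})$.

For two foci that are not diametrically opposite, the strips $\Sigma_j$ are disjoint when $K\ge K_0$. For opposite foci, the fields $\Pi_K\mathbf H_j$ have disjoint supports in $x$. The contributions are thus orthogonal up to the stated errors. By (20), the incompressible tail of $\sum_j\mathbf H_j$ has norm $\sqrt{3\mathcal C}\,K^{-1/3}+O(K^{-1/2})$. Combining this with Step 2 and (12) proves (17). ∎

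The constant can be evaluated from $\mathcal M(z)=1+z^2/4+z^4/64+\cdots$ for $z\le1$ and $\mathcal M(z)=z\mathcal M(1/z)$. Termwise integration gives $c_0\approx0.27$. For $l=2$ and $\theta\to0$, Eq. (8) gives $z_*=\sqrt2$, $\alpha=6$ and $\gamma=4(\sqrt2-1)$. Then $\mathcal C\approx0.14\,n_*$, where $n_*$ is the initial density at the points $\mathbf q_j$.

The pulse area $\kappa$ is a velocity times a length in units of $\hbar/m_A$, so it plays the role of a Reynolds number. The range (18) extends to $\kappa^{3/4}$, and the law holds at wavenumber $k$ during a scaled time of order $k^{-2/3}$. These match the exponents of Kolmogorov's dissipation scale and turnover time. The whole flow energy of species B is $O(\kappa^{3/2})$, far below the energy of species A in any octave of the range.

### B. The Saffman tail

Let $\partial_\perp$ and $\partial_\parallel$ denote derivatives normal and tangential to the wall. For a vortex-free species, the slip velocity at the wall is $u_{\parallel,p}=\partial_\parallel\arg\partial_\perp\Psi_p$.

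**Theorem 2.** Let $l\ge1$, with an arbitrary pulse (2). At any time at which species $p$ is vortex-free,

$$\lim_{K\to\infty}3K^3\mathcal E_p^{\rm ic}(K)=\mathcal S_p:=\frac1{2\pi}\oint_{\partial Q}|\partial_\perp\Psi_p|^2\,u_{\parallel,p}^2\,d\ell .\tag{21}$$

For each $t>0$ and almost every $(\kappa,T,\tau)$, one has $\mathcal S_A(t)>0$ if species A is vortex-free at $t$.

Equation (21) is the law $E_p^{\rm ic}\simeq\mathcal S_pk^{-4}$. The factor $|\partial_\perp\Psi_p|^2/2m_p$ is the pressure of species $p$ on the wall.

*Proof.* Drop the index $p$. Write $\Psi=\beta_0g$, with $\beta_0=\cos(\pi x/L)\cos(\pi y/L)$. By Hardy's inequality, division by each cosine costs one derivative, so $g\in H^2(Q)$. By hypothesis $g$ has no zero in the closed box.

Thus $\mathbf w=\beta_0|g|\nabla\arg g$ lies in $H^1_0(Q)$. Its curl is

$$\omega=|g|\,\nabla\beta_0\times\nabla\arg g+\beta_0\,\nabla|g|\times\nabla\arg g$$

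inside $Q$ and zero outside. Each term is a smooth function times a product of two $H^1$ functions. Hence $\omega\in W^{1,3/2}(Q)\subset H^{2/3}(Q)\cap L^6(Q)$, and $\omega^2\in W^{1,1}(Q)$. At the wall $\omega$ jumps by $|\partial_\perp\Psi||u_\parallel|$ in modulus, so $I:=\oint\omega^2d\ell=2\pi\mathcal S$.

Consider a small translation $\mathbf h$. Pairs of points that both lie in $Q$ contribute $O(|\mathbf h|^{4/3})$ to the squared increment of $\omega$. The remaining pairs fill strips along the walls, where the trace theorem applies. With $\mathbf n$ the unit normal,

$$\|\omega(\cdot+\mathbf h)-\omega\|^2=\oint\omega^2\,|\mathbf h\cdot\mathbf n|\,d\ell+o(|\mathbf h|).$$

Averaging against the heat kernel at time $\varepsilon\to0$ gives

$$\int(1-e^{-\varepsilon k^2})|\hat\omega|^2d\mathbf k=I\sqrt{\varepsilon/\pi}+o(\sqrt\varepsilon).$$

Karamata's Tauberian theorem [18, Cor. 8.1.7] states that, for a finite measure $\varrho$ on $[0,\infty)$, the relation $\int(1-e^{-\varepsilon x})d\varrho\sim a\sqrt\varepsilon$ implies $\varrho((x,\infty))\sim a/\sqrt{\pi x}$. Hence

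$$\int_{k>K}|\hat\omega|^2d\mathbf k=\frac I{\pi K}+o(1/K).$$

If $I=0$, this follows directly from the preceding display with $\varepsilon=K^{-2}$. Since $|\hat{\mathbf w}^{\rm ic}|^2=|\hat\omega|^2/k^2$, integration by parts gives (21).

For the last claim, fix $t$ and one side $\Gamma$ of the box. Define

$$\mathcal D(\kappa,T,\tau)=\iint_{\Gamma\times\Gamma}\big[\operatorname{Im}\big(\partial_\perp\Psi_A^*(\mathbf r)\,\partial_\perp\Psi_A(\mathbf r')\big)\big]^2d\ell\,d\ell' .$$

If $\mathcal S_A=0$, the phase is constant along $\Gamma$, so $\mathcal D=0$. By Appendix B, $\mathcal D$ is real analytic on $\mathbb R\times(0,\infty)\times\mathbb R$. It therefore suffices to show that $\mathcal D$ is not identically zero.

Write $\Psi_p=e^{-i\mu_pt}(\Phi_p+\kappa\psi_p+O(\kappa^2))$. Then

$$\psi(t)=\int_0^t\mathcal U(t-t')\,(if\Phi_A,0)\,\frac{\mathcal V(t')}\kappa\,dt',$$

where the linearized evolution $\mathcal U$ is strongly continuous on $H^2\cap H_0^1$. For $\tau=t$ and $T\to0$, it follows that $\psi_A\to\frac i2f\Phi_A$ in $H^2$. The coefficient of $\kappa$ inside the square bracket then tends, in $L^2(\Gamma\times\Gamma)$, to

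$$\tfrac12\,\partial_\perp\Phi_A(\mathbf r)\,\partial_\perp\Phi_A(\mathbf r')\,[f(\mathbf r')-f(\mathbf r)].$$

This is nonzero, by (3) and because $f$ is not constant on $\Gamma$. ∎

The hypothesis can hold at arbitrarily late times. Given any time interval, (3) and continuous dependence on $\kappa$ in $C^2$ show that sufficiently weak pulses leave both species vortex-free throughout it.

### C. Both laws in one state

**Theorem 3.** Given $\sigma_1>0$, there is a $\kappa_1$ such that, in the regime (4) with $\kappa\ge\kappa_1$, both species are vortex-free for all $s_0\le s\le s_*-\sigma_1$.

In particular, prescribe any number of decades and any relative accuracy. There are $\sigma_1$ and $\kappa_1$ with the following property. For almost every pulse satisfying (4) with $\kappa\ge\kappa_1$, and at almost every time with $\sigma_1\le\sigma\le2\sigma_1$:

1. the spectrum $E_A^{\rm ic}$ obeys (18) to that accuracy in every octave of a range spanning that many decades;
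2. it ends in a tail $\mathcal S_Ak^{-4}$ with $\mathcal S_A>0$;
3. neither species has contained a vortex at any time so far.

*Proof.* The first statement is proved in Appendix C. For the second, choose the lower end of the range so that the error $k^{-1/6}$ in Theorem 1 is small. Then take $\sigma_1$ small and $\kappa_1$ large, so that the other two errors are small at the upper end. Item 2 follows from Theorem 2 and Fubini's theorem, for each fixed $L$. ∎

The two ranges need not be adjacent. The light is very weak at the walls in regime (4), so the tail should begin only far beyond the Kolmogorov range. I have not estimated where.

## VI. Conclusions

The two power laws fitted in Ref. [1] occur as exact asymptotic laws of the same equations. The $k^{-5/3}$ law appears when the LG petals first focus the illuminated species. Its constant is given by (16), and its width grows without bound as the pulse area increases. The $k^{-4}$ law appears because the curl of the weighted velocity jumps at a hard wall, and its constant is given by (21).

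Theorem 3 also limits what these laws can show. They can both hold, to any accuracy, in a smooth potential flow. The incompressible energy then comes entirely from $\nabla\sqrt n\times\mathbf u$. A Kolmogorov-Saffman spectrum therefore does not by itself imply vortex turbulence. Joint imaging of density and velocity [19] could in principle test the prediction (18).

Several questions remain open. Theorem 1 concerns a short interval before focusing and does not cover $l=1$, for which $u_*$ in (8) vanishes. I have not proved that the range stops at $\kappa^{3/4}$, or that $\mathcal S_B>0$. Nor do I claim that the late-time fits of Ref. [1] have the origins found here. When vortices are present, their $k^{-3}$ tail [3,4] dominates the wall term at sufficiently large $k$.

## Appendix A: Hessian of the optical potential

Put $z=r^2$, $\delta=l-z$ and $h=z^{l-1}e^{-z}$, and define

$$P_\phi=2l^2-2\delta,\qquad P_r=2l+2z-4\delta^2,\qquad P_\phi-P_r=2l(l-2)+4\delta^2 .$$

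With $\mathsf c=\cos l\phi$ and $\mathsf s=\sin l\phi$, the Hessian of $f$ in the polar frame has entries

$$H_{rr}=-hP_r\mathsf c^2,\qquad H_{\phi\phi}=h(2l^2\mathsf s^2-P_\phi\mathsf c^2),\qquad H_{r\phi}=-2lh(2\delta-1)\mathsf c\mathsf s .$$

It vanishes at $r=0$. The function $hP_\phi$ is stationary when $\delta^2-l^2\delta+l^2-l=0$. The only root with $z>0$ is $\delta_*$, which lies in $(\frac12,1)$ and gives the maximum $\Lambda$.

Set $M=\Lambda/h$ and $N=M-P_\phi\ge0$. Then $N$ vanishes only at $z_*$, and $M-P_r>0$ everywhere. For a vector $\mathbf v$,

$$\begin{aligned}h^{-1}\mathbf v\cdot(H+\Lambda)\mathbf v={}&\big[(M-P_r)\mathsf c^2v_r^2+(M+2l^2)\mathsf s^2v_\phi^2\big]+\big[M\mathsf s^2v_r^2+N\mathsf c^2v_\phi^2\big]\\&-4l(2\delta-1)\mathsf c\mathsf s\,v_rv_\phi .\end{aligned}$$

Suppose that

$$\sqrt{(M-P_r)(M+2l^2)}+\sqrt{MN}>2l|2\delta-1| .\tag{A1}$$

Applying the arithmetic-geometric mean inequality to each bracket shows that the form is positive when $\mathsf c\mathsf s\,v_rv_\phi\ne0$. Otherwise it is a sum of nonnegative terms, which for $\mathbf v\neq0$ vanishes only if $\mathsf s=v_r=N=0$. So Lemma 1 follows from (A1).

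For $\frac12\le\delta<l$, inequality (A1) holds because

$$(M-P_r)(M+2l^2)-4l^2(2\delta-1)^2\ge8\delta(l^2-\delta^2)+4l^2(2\delta-1)>0 .$$

For $\delta<\frac12$, use

$$N''(z)=M\Big[\Big(1-\frac{l-1}z\Big)^2+\frac{l-1}{z^2}\Big]\ge\frac Ml .\tag{A2}$$

When $z\ge z_*$ we have $M\ge P_*\ge10l/3$. Indeed, $P_*=4+2\sqrt2$ for $l=2$, and $P_*>2l^2-2$ for $l\ge3$. Since $N(z_*)=N'(z_*)=0$ and $\delta_*>\frac12$,

$$N\ge\tfrac53(\delta_*-\delta)^2\ge\tfrac5{12}(2\delta-1)^2 .$$

Also $M-P_r\ge N$ and $M\ge2l^2-1\ge7l^2/4$. The left side of (A1) is therefore at least

$$\tfrac12(\sqrt{15}+\sqrt7)\sqrt{5/12}\;l\,|2\delta-1|>2l|2\delta-1| .$$

This proves Lemma 1.

In (8), $u_*$ and $\eta$ follow by direct differentiation. On the $x$ axis $f_{yy}=-\Lambda(1-N/M)$, and (A2) then gives $\gamma$. The value of $\alpha$ comes from the coefficient of $y^4$ in $f=\frac12[(x^2+y^2)^l+\operatorname{Re}(x+iy)^{2l}]e^{-x^2-y^2}$.

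## Appendix B: Initial state and regularity

*Initial state.* Evaluating the stationary equation at a maximum gives $\mathcal G_{pp}\Phi_p^2\le\mu_p$. Interior elliptic estimates for the odd periodic extension then bound all derivatives uniformly in $L$. Moreover,

$$-\tfrac12\nabla^2\Phi_A\ge(\mu'-\mathcal G_{AA}\Phi_A^2)\Phi_A,\qquad\mu'=\mu_A-\frac{\mathcal G_{AB}\mu_B}{\mathcal G_{BB}}=\bar n_A\Big(\mathcal G_{AA}-\frac{\mathcal G_{AB}^2}{\mathcal G_{BB}}\Big)>0 .$$

Take any square of side $\pi\sqrt{2/\mu'}$ whose closure lies in $Q$. Let $v$ be its lowest Dirichlet mode, scaled to have maximum $\sqrt{\mu'/2\mathcal G_{AA}}$.

Suppose that $v/\Phi_A$ had a maximum greater than $1$. At that point $-\nabla^2\Phi_A/\Phi_A\le-\nabla^2v/v=\mu'$, whereas the inequality above gives $-\nabla^2\Phi_A/\Phi_A>\mu'$. Thus $\Phi_A\ge v$. Sliding the square over the box, up to the walls, proves (3). Species B is treated in the same way.

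*Regularity.* The space $\mathcal B=H^2\cap H^1_0$ is an algebra, and multiplication by $f$ is bounded on it. Contraction in Duhamel's formula gives a local solution in $\mathcal B$. The energy changes at a rate bounded by $C|\dot{\mathcal V}|\,\|\Psi_A\|^2$, which controls the $H^1$ norm. As in Ref. [20], the inequalities

$$\|u\|_\infty\le C(1+\|u\|_{H^1})\sqrt{\log(2+\|u\|_{H^2})},\qquad\|\mathcal N\|_{H^2}\le C\|\Psi\|_\infty^2\|\Psi\|_{H^2}$$

exclude blow-up. Here the constants may depend on $L$.

The derivative $\partial_t\Psi$ solves the differentiated linear equation with data in $\mathcal B$, so it is continuous in $\mathcal B$. Equation (1) then gives $\nabla^2\Psi\in\mathcal B$, which means that the odd periodic extension lies in $H^4$.

Duhamel's equation is a real polynomial in $\Psi$ and $\mathcal V$, and its linearization is an invertible Volterra operator. By the analytic implicit function theorem, $\Psi\in C([0,t];\mathcal B)$ is real analytic in $(\kappa,T,\tau)$. Interpolation with the $H^4$ bound gives continuous dependence in $H^{7/2}\subset C^2$.

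## Appendix C: Absence of vortices

Here constants may depend on $\sigma_1$ and on an integer $N$. For $\sigma\ge\sigma_1$, the ray map and its inverse have bounded derivatives of every order. Put $S_A=S$ and $S_B=0$. With $f_L$ in place of $f$, the substitution $\Psi_p=a_pe^{iS_p/\epsilon}$ turns Eq. (1) into

$$\big(\partial_s+\nabla S_p\cdot\nabla+\tfrac12\nabla^2S_p\big)a_p=i\epsilon\Big[\frac{\nabla^2}{2m_p}-\sum_{p'}\mathcal G_{pp'}|a_{p'}|^2\Big]a_p .$$

Solve this along rays, order by order, up to $\epsilon^N$. The leading terms are $\mathcal A$ and $\Phi_B$, and the higher terms vanish initially. Because $S=0$ near the walls, all coefficients have smooth odd periodic extensions with bounded derivatives.

The resulting approximation $Z$ satisfies $|Z_p|\ge(c-C\epsilon)\beta$, by (3). Its residual in the true equation, including the term with $f-f_L$, has time-integrated $L^2$ norm $O(\epsilon^N)$.

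Work on the maximal interval on which $\|\Psi-Z\|_\infty\le1$. There the nonlinearity is Lipschitz, and the real potential drops out of the $L^2$ estimate. Hence $\|\Psi-Z\|\le C\epsilon^N$.

We next bound $\|\Psi\|_{H^4}$ by a power of $\kappa$ that does not depend on $N$. Let $\mathcal P$ denote any such bound. Since $T\ge\kappa^{-2}$, the quantities $\mathcal V$, $\dot{\mathcal V}$ and $\ddot{\mathcal V}$ are bounded by $\mathcal P$. Differentiating Eq. (1) once in $t$ gives

$$\frac d{dt}\|\dot\Psi\|\le C\|\dot\Psi\|+\mathcal P .$$

So $\|\dot\Psi\|\le\mathcal P$, and Eq. (1) gives $\|\nabla^2\Psi\|\le\mathcal P$. The differentiated equation also gives $\|\nabla^2\dot\Psi\|\le C\|\ddot\Psi\|+\mathcal P$. Differentiate again and use $\|\dot\Psi\|_{L^4}^2\le C\|\dot\Psi\|^{3/2}\|\nabla^2\dot\Psi\|^{1/2}$ to obtain

$$\frac d{dt}\|\ddot\Psi\|\le C\|\ddot\Psi\|+\mathcal P .$$

Thus $\|\ddot\Psi\|$ and $\|\nabla^2\dot\Psi\|$ are bounded by $\mathcal P$, and Eq. (1) gives $\|\Psi\|_{H^4}\le\mathcal P$. Also $\|Z\|_{H^4}\le C\kappa^4L$.

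Sobolev embedding and interpolation for the odd periodic extension now give

$$\|\Psi-Z\|_{C^2}\le C\|\Psi-Z\|^{1/8}\|\Psi-Z\|_{H^4}^{7/8}\le C\epsilon^{N/8}\mathcal P .$$

Fix $N$ so large that the right side is at most $C\epsilon$. For large $\kappa$, the maximal interval then extends to $s_*-\sigma_1$. Since $\Psi-Z$ vanishes on all four walls, $|\Psi-Z|\le C\epsilon\beta$. Therefore $|\Psi_p|\ge(c-C\epsilon)\beta$, and both species are vortex-free. ∎
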